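# Arbitrage and superhedging for semimartingales with jumps under nondominated uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a càdlàg price process and $\mathcal P$ an analytic set of laws under which it is a semimartingale. With no further assumption, we prove that there is no quasi-sure arbitrage of the first kind if and only if every law in $\mathcal P$ is dominated by a viable mixture of such laws. Assuming that medial limits exist, we also prove the quasi-sure Delbaen–Schachermayer theorem, the optional decomposition theorem, and the superhedging duality with attainment for American claims without path regularity. We need no dominating diffusion, local boundedness, convexity, compactness or time consistency. An example shows that the duality fails for Borel and for analytically measurable strategies.

## 1. Introduction

### 1.1 Known results

Under one probability, arbitrage theory rests on the fundamental theorem of asset pricing [9, 24], the optional decomposition [10, 12, 15] and the superhedging duality. Bouhadou, Fakhouri and Ouknine [6] extend the duality to American payoffs without path regularity, and name mutually singular priors as an open direction. For such priors the three theorems are known only in special markets, even for European claims.

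- **Discrete time.** Bouchard and Nutz [4] prove all three for families built from convex one-step sets. Nutz [19] obtains optimal superhedges by medial limits, and leaves open continuous time with jumps.
- **Continuous paths.** Biagini, Bouchard, Kardaras and Nutz [2] prove the fundamental theorem by stopping a strategy when its wealth reaches zero, a step that needs continuity. Their duality requires stability under conditioning and pasting. Guo and Obłój [13] treat American claims under convex volatility constraints.
- **Jumps.** Nutz [20] proves the decomposition and the duality for saturated families of σ-martingale measures whose jumps are dominated by a diffusion. Rodrigues [23] corrects that condition in dimension $d>1$, treats càdlàg American payoffs, and asks about irregular ones. Bouchard and Tan [5] drop the diffusion, but need a continuous payoff and a family rich enough to make the value function concave. These three duality results also assume stability under conditioning and pasting.

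To my knowledge, no quasi-sure fundamental theorem was known for general semimartingales with jumps, and no duality for measurable claims covered general pure-jump models. This paper proves both.

### 1.2 Setting

Let $\Omega$ be a Polish space with a filtration $(\mathcal F_t)_{t\in[0,1]}$ of countably generated σ-fields, where $\mathcal F_1$ is the Borel σ-field. The Skorokhod space is an example. Let $S$ be adapted, càdlàg and $\mathbb R^d$-valued, with $S_0=0$. Our standing assumption is:

> $\mathcal P$ is a nonempty analytic set of laws on $\Omega$ under each of which $S$ is a semimartingale.

A *mixture* is a law $P_\pi=\int P\,\pi(dP)$, where $\pi$ is a Borel probability on $\mathcal P$. The set $\mathcal M$ of mixtures is closed under countable convex combinations and has the same Borel polar sets as $\mathcal P$. Let $\mathcal Q$ be the set of σ-martingale measures for $S$ that are equivalent to a mixture. Under a fixed law we use the usual augmentation. "Quasi-surely" (q.s.) means $P$-a.s. for every $P\in\mathcal P$.

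Let $\mathcal R$ be the predictable σ-field on $\bar\Omega=\Omega\times(0,1]$. It is countably generated. A process is *universally predictable* if it is measurable for the universal completion of $\mathcal R$, in analogy with [4]. A *strategy* is a single universally predictable process $H$ whose integral $H\bullet S$ exists under every $P\in\mathcal P$ (see Section 2). It is *admissible* if $H\bullet S\ge-c$ q.s. for some constant $c$.

- **NA1($\mathcal P$):** for every $P\in\mathcal P$, the set $\{(H\bullet S)_1: H\bullet S\ge-1\text{ q.s.}\}$ is bounded in $P$-probability.
- **NFLVR($\mathcal P$):** if $H^n$ are admissible and $(H^n\bullet S)_1\ge-1/n$ q.s., then $(H^n\bullet S)_1\to0$ in $P$-probability for every $P\in\mathcal P$.

For one law these are the classical conditions. The second implies the first by scaling. We call a law $P$ *viable* if NA1($\{P\}$) holds.

### 1.3 Results

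**Theorem A.** *NA1($\mathcal P$) holds if and only if every $P\in\mathcal P$ is dominated by a viable mixture. In that case every mixture is so dominated.*

The next three theorems use the axiom **(ML)** that a medial limit exists (Section 5). It follows from the continuum hypothesis [17] or Martin's axiom, is not provable in ZFC [16], and is also used in [18, 19].

**Theorem B.** *Assume (ML). Then NFLVR($\mathcal P$) holds if and only if every $P\in\mathcal P$ is dominated by some $Q\in\mathcal Q$. In that case every mixture is so dominated.*

For $\xi:\Omega\times[0,1]\to[0,\infty]$ put
$$v(\xi)=\inf\{x:\ \text{for some strategy }H,\ x+(H\bullet S)_t\ge\xi_t\text{ for all }t,\text{ q.s.}\}.$$
Let $v_P(\xi)$ be the same price in the single model $P$.

**Theorem C.** *Assume (ML) and NA1($\mathcal P$), and let $\xi\ge0$ be upper semianalytic. Then*
$$v(\xi)=\max_{P\in\mathcal M}v_P(\xi),\tag{1}$$
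*and the infimum defining $v(\xi)$ is attained when finite. If $\xi$ is also optional under each mixture, then*
$$v(\xi)=\sup\{E^Q[\xi_\tau]:\ Q\text{ is equivalent to a mixture and }S^\tau\text{ is a }Q\text{-}\sigma\text{-martingale}\},\tag{2}$$
*where $\tau$ ranges over stopping times. If moreover NFLVR($\mathcal P$) holds, then*
$$v(\xi)=\sup_{Q\in\mathcal Q}\ \sup_\tau E^Q[\xi_\tau].\tag{3}$$

This covers every nonnegative $(\mathcal F_{t+})$-optional payoff and every nonnegative upper semianalytic European claim.

**Theorem D.** *Assume (ML) and NFLVR($\mathcal P$). Let $Y\ge0$ be càdlàg, $(\mathcal F_{t+})$-adapted, and a supermartingale under every $Q\in\mathcal Q$. Then $Y-H\bullet S$ is q.s. nonincreasing for some strategy $H$.*

**Theorem E.** *There are a Borel family of martingale measures, closed under mixtures, and a $\{0,1\}$-valued Borel claim with the following properties. Its price is $1/2$ in every model, but no strategy with the Baire property superhedges it quasi-surely from a capital below $1$.*

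Theorems A and E are proved in ZFC. Analytically measurable functions have the Baire property, so the usual measurable selection arguments cannot give Theorem C. I do not know whether (ML) can be removed from Theorems B–D.

The results apply to the laws whose differential characteristics lie in an arbitrary Borel set of Lévy triplets [21, Corollary 2.7]. They do not contain every feature of the earlier special cases: those hold in ZFC, [20, 23] allow payoffs unbounded below, [4] allows static options, and the fundamental theorem of [2] needs no measurability or semimartingale assumption.

Mixtures are needed in both the duality and the fundamental theorem.

- In one period, let $S_1=\pm1$ in one model and $S_1=\pm2$ in another. The claim $1_{\{S_1\in\{1,-2\}\}}$ costs $1/2$ in each model, but its robust price is $1$.
- Let $\mathcal P$ consist of the Dirac masses at the paths $t\mapsto t\wedge u\pm1_{\{t\ge u\}}$, $u\in(0,1]$. Nonnegative wealth starting from $1$ never exceeds $2e$, so NA1($\mathcal P$) holds. Yet no countable mixture is viable, since one can hold the asset except at countably many dates.

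## 2. Preliminaries

Write $W(p)=\mathcal E(p\bullet S)$ for the wealth obtained from one unit by holding $pW_-$ shares. We use the following facts about a single law $P$.

**(F1)** A predictable $H$ is integrable if and only if $(H1_{\{|H|\le k\}})\bullet S$ is Cauchy in the Émery topology. Integrability and integrals pass to absolutely continuous laws. Émery convergence implies ucp convergence (uniform convergence in probability) of stochastic exponentials. The exponential $\mathcal E(X)$ is the ucp limit of the products $\prod_k(1+X_{t\wedge(k+1)2^{-j}}-X_{t\wedge k2^{-j}})$.

**(F2)** NFLVR($\{P\}$) holds if and only if $P$ has an equivalent σ-martingale measure [9]. If $P$ is viable, there is a strictly positive local martingale $Z$ such that $ZS$ is a σ-martingale [24]. Localizing $Z$ gives increasing stopping times $\rho_k$ with $P(\rho_k=1)\to1$, and laws $Q_k\sim P$ under which $S^{\rho_k}$ is a σ-martingale.

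**(F3)** Suppose equivalent σ-martingale measures exist and $Y$ is a càdlàg supermartingale under all of them. Then $Y-H\bullet S$ is nonincreasing for some integrable $H$ [10, Theorem 5.1].

**(F4)** A σ-martingale starting at $0$ has the form $\phi\bullet M$, with $\phi>0$ scalar and predictable and $M$ an $\mathcal H^1$-martingale. By the Ansel–Stricker lemma, a real one is a local martingale if its jumps are bounded below. A nonnegative σ-martingale with integrable initial value is a supermartingale.

**Control measures.** By [21, Theorem 2.5], the characteristics $(B^P,C,\nu^P)$ of $S$ can be chosen jointly Borel in the semimartingale law $P$. Put
$$A^P_t=t+\operatorname{Var}(B^P)_t+\operatorname{tr}C_t+(|x|^2\wedge1)*\nu^P_t,\qquad \mu^P(B)=E^P\Big[\frac1{A^P_1}\int1_B\,dA^P\Big].$$
Then $\mu^P$ is a Borel probability kernel that does not charge $P$-evanescent sets. Moreover $1_N\bullet S=0$ under $P$ whenever $N\in\mathcal R$ is $\mu^P$-null. A universally predictable process equals a predictable one outside such a set, and this defines its integral under $P$.

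**Jump measures.** Let $\mathcal G$ be the countable family of rational open balls in $\mathbb R^d$ whose closures avoid $0$. For $G\in\mathcal G$ and $B\in\mathcal R$ put
$$J^P_G(B)=E^P\left[\frac{\#\{t:(\omega,t)\in B,\ \Delta S_t\in G\}}{1+\#\{t:\Delta S_t\in G\}}\right].$$
These measures are Borel in $P$, commute with mixing, and satisfy $J^P_G\ll\mu^P$ on $\mathcal R$.

**Left limits.** Let $\mathbb D$ be the dyadic numbers in $[0,1)$. Given $(w_t)_{t\in\mathbb D}$, put $w^-_u=\liminf_jw_{t_j(u)}$, where $t_j(u)$ is the largest multiple of $2^{-j}$ strictly below $u$. Replace infinite values by $0$. If each $w_t$ is (universally) $\mathcal F_t$-measurable, then $w^-$ is (universally) predictable.

**Lemma 1.** *Let $\theta\mapsto P_\theta$ be a Borel family of semimartingale laws, and let $\hat P=\int P_\theta\,\pi(d\theta)$. Then $S$ is a $\hat P$-semimartingale, and the following hold.*

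*(a) If $H$ is universally predictable and integrable under each $P_\theta$, it is integrable under $\hat P$. A Borel version of $H\bullet S$ or $W(H)$ under $\hat P$ is a version under $\pi$-a.e. $P_\theta$.*

*(b) If $H^\theta(z)$ is bounded and jointly measurable for the Borel σ-field in $\theta$ and $\mathcal R$ in $z$, then $W(H^\theta)$, computed under $P_\theta$, has a version jointly Borel in $(\theta,\omega,t)$.*

*Proof.* Convergence to zero in probability under every $P_\theta$ implies the same under $\hat P$. The Bichteler–Dellacherie theorem therefore gives the first claim.

The assertions about versions are evident for integrals of simple processes, and they are preserved under ucp limits. For (a), take a subsequence converging uniformly $\hat P$-a.s., hence $P_\theta$-a.s. for a.e. $\theta$. For (b), choose an a.s. convergent subsequence measurably in $\theta$, as in [21, Lemma 3.2]. The monotone class theorem extends both assertions to bounded predictable integrands, and (F1) extends them to exponentials.

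For general $H$ in (a), replace $H$ by a predictable process outside a predictable set that is null for $\mu^{\hat P}+\int\mu^{P_\theta}d\pi$. The Émery quasinorm is
$$\|X\|_P=\sup_KE^P[1\wedge|(K\bullet X)_1|],$$
where $K$ ranges over a fixed countable family of simple processes bounded by $1$. Thus $\|X\|_{\hat P}\le\int\|X\|_{P_\theta}d\pi$ when $X$ is the integral of a bounded predictable process. By dominated convergence the truncated integrals are Cauchy under $\hat P$. Apply (F1) and pass to the limit as before. ∎

## 3. A minimax lemma

The next proof is Choquet's capacitability argument. Its use for families of measures, and the substance of Lemma 3, go back to Mokobodzki; see [25].

**Lemma 2.** *Let $\Theta$ be a nonempty analytic set, and let $\ell_n:\Theta\to[0,1]$ be Borel. Suppose that $\inf_n\int\ell_n\,d\pi=0$ for every probability $\pi$ on $\Theta$. Let $\Phi$ be a family of functions $\Theta\to[0,1]$ such that:*

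*(i) $\Phi$ contains the finite convex combinations of the $\ell_n$;*

*(ii) for every sequence $\varphi_k\in\Phi$, some $\varphi\in\Phi$ satisfies $\varphi\le\limsup_k\varphi_k$.*

*Then $0\in\Phi$.*

*Proof.* The graph of $(\ell_n)_n$ is analytic. So there is a continuous surjection $\psi:\mathbb N^{\mathbb N}\to\Theta$ such that every $\ell_n\circ\psi$ is continuous. For $E\subset\mathbb N^{\mathbb N}$ put
$$c(E)=\inf_{\varphi\in\Phi}\ \sup_E\varphi\circ\psi.$$
By (ii), the infimum is attained and $c$ is continuous along increasing sequences of sets.

Suppose $c(\mathbb N^{\mathbb N})>\delta>0$. Choose $n_1,n_2,\dots$ successively so that $c(E_k)>\delta$, where $E_k=\{y:y_i\le n_i\text{ for }i\le k\}$. The set $K=\bigcap_kE_k$ is compact.

Some convex combination $\varphi$ of the $\ell_n$ satisfies $\varphi\circ\psi<\delta$ on $K$. Otherwise, separation in $C(K)$ would give a probability $\lambda$ on $K$ with $\int\ell_n\circ\psi\,d\lambda\ge\delta$ for all $n$, against the hypothesis.

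Any sequence $y^k\in E_k$ has a cluster point in $K$. Hence the open set $\{\varphi\circ\psi<\delta\}$ contains some $E_k$, which contradicts $c(E_k)>\delta$. ∎

**Lemma 3.** *Let $(\kappa_\theta)$ be a Borel kernel of subprobabilities from an analytic set $\Theta$ to a countably generated space $(Z,\mathcal Z)$. Write $\kappa_\pi=\int\kappa_\theta\,d\pi$. For each probability $\nu$ on $\mathcal Z$ there are $N\in\mathcal Z$ and a probability $\pi$ on $\Theta$ such that*
$$\kappa_\theta(N)=0\ \text{ for every }\theta,\qquad 1_{N^c}\,\nu\ll\kappa_\pi.$$

*Proof.* Choose $\pi$ to maximize the mass of the part of $\nu$ that is absolutely continuous with respect to $\kappa_\pi$. A countable convex combination of a maximizing sequence does so. The remaining part $\nu'$ is singular to every $\kappa_{\pi'}$.

For measurable $f:Z\to[0,1]$ put
$$\varphi_f(\theta)=\tfrac12\big(\kappa_\theta(f)+\nu'(1-f)\big).$$
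Let $\Phi$ consist of these functions. Put $\ell_n=\varphi_{1_{A_n}}$, where $(A_n)$ is a countable algebra generating $\mathcal Z$. Singularity gives $\inf_n\int\ell_n\,d\pi'=0$ for all $\pi'$, and (i) is clear.

Given $(f_k)$, Mazur's lemma gives $\bar f_k\in\operatorname{conv}(f_k,f_{k+1},\dots)$ converging $\nu'$-a.e. For $f=\liminf\bar f_k$, Fatou's lemma gives $\varphi_f\le\limsup\varphi_{f_k}$. This is (ii).

So $\varphi_f=0$ for some $f$. Take $N=\{f=1\}$. ∎

## 4. Proof of Theorem A

With jumps, a strategy that is admissible in one model can be ruined instantly in another. The next lemma finds one mixture that accounts for all such jumps.

**Lemma 4.** *For every mixture $R$ there is a mixture $R'\gg R$ with the following property. If $p$ is bounded and predictable and $p\cdot\Delta S\ge-1$ $R'$-a.s., there is a predictable strategy $H$ with*
$$1+H\bullet S\ge0\ \text{ q.s.},\qquad 1+H\bullet S=W(p)\ \ R\text{-a.s.}$$

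*Proof.* **Step 1: the jumps.** For each $G\in\mathcal G$, apply Lemma 3 to $(J^P_G)_{P\in\mathcal P}$ and $\nu=\mu^R$ on $\mathcal R$. This gives $N_G$ and $\pi_G$. Let $R'$ be a convex combination, with positive weights, of $R$ and all the $P_{\pi_G}$.

Given $p$, consider the predictable sets
$$E_G=\{z\in\bar\Omega:\ 1+p(z)\cdot a<0\text{ for all }a\in\bar G\}.$$
The hypothesis gives $J_G^{P_{\pi_G}}(E_G)=0$, so $\mu^R(E_G\setminus N_G)=0$. Set $p=0$ on $\bigcup_G(E_G\setminus N_G)$. This does not change $W(p)$ under $R$.

For the modified $p$, a jump with $1+p\cdot\Delta S<0$ would have its size in some $G$ and occur at a point of $N_G$. But $J^P_G(N_G)=0$ for all $P\in\mathcal P$. Hence $W(p)\ge0$ q.s.

**Step 2: the number of shares.** The process $W(p)$ may still depend on the model. Let $W^P$ be its jointly Borel version under $P\in\mathcal P$. For $t\in\mathbb D$, let $w_t$ be an $\mathcal F_t$-measurable version of $W_t(p)$ under $R$. On $\mathcal F_t$ define
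$$\kappa_P(A)=P\big(A\cap\{W^P_t\ne w_t\}\big).$$

Every $\kappa_\pi$ is singular to $R$ on $\mathcal F_t$. Indeed, let $w'$ be an $\mathcal F_t$-measurable version of $W_t(p)$ under $(R+P_\pi)/2$. The set $\{w'=w_t\}$ has full $R$-measure, and it is $\kappa_\pi$-null by Lemma 1.

Lemma 3 thus gives $\Omega_t\in\mathcal F_t$ with $R(\Omega_t)=1$ such that, for every $P\in\mathcal P$, we have $W^P_t=w_t$ $P$-a.s. on $\Omega_t$. Put
$$\zeta=1\wedge\inf\{t\in\mathbb D:\omega\notin\Omega_t\},\qquad H=1_{(0,\zeta]}\,w^-p.$$
Then $\zeta$ is an $(\mathcal F_{t+})$-stopping time and $H$ is predictable. Under each $P\in\mathcal P$ we have $H=1_{(0,\zeta]}W^P_-p$, so $1+H\bullet S=(W^P)^\zeta\ge0$. Under $R$ we have $\zeta=1$. ∎

*Proof of Theorem A.* By Lemma 1, a strategy with $H\bullet S\ge-1$ q.s. obeys the same bound under every mixture. So domination by viable mixtures implies NA1($\mathcal P$).

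Conversely, assume NA1($\mathcal P$). A set is bounded in probability exactly when $\delta_nX_n\to0$ in probability for all $X_n$ in the set and all $\delta_n\to0$. By Lemma 1 and dominated convergence, the set in the definition of NA1($\mathcal P$) is therefore bounded in probability under every mixture.

Given a mixture $P_0$, define $P_{n+1}=P_n'$ by Lemma 4, and put $\bar P=\sum_{n\ge0}2^{-n-1}P_n$. Consider the variables $W_1(p)$ with $p$ bounded and predictable and $p\cdot\Delta S\ge-1$ $\bar P$-a.s. By Lemma 4 they are bounded in probability under each $P_n$, hence under $\bar P$.

If $H\bullet S\ge-1$ under $\bar P$, then $1+\frac12H\bullet S=W(r)$ for an integrable $r$. This is the ucp limit of $W(r1_{\{|r|\le k\}})$. Hence $\bar P$ is viable, and $\bar P\gg P_0$. ∎

## 5. Medial means

A *medial mean* is a positive linear functional $\mathfrak m$ on $\ell^\infty$, with $\mathfrak m(1)=1$, that is universally measurable on $[0,1]^{\mathbb N}$ and commutes with integration:
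$$\int\mathfrak m(f_n)\,d\mu=\mathfrak m\Big(\int f_n\,d\mu\Big)$$
for every finite measure $\mu$ and all uniformly bounded measurable $f_n$. The mean acts on the index $n$. A *medial limit* is a medial mean that extends the ordinary limit.

In Sections 5–8 we assume (ML) and fix a medial limit $\operatorname{LIM}$. Finite convex combinations of coordinates are medial means. A medial mean of a sequence of medial means is again one.

For $u_n\ge0$ put $\mathfrak m(u_n)=\sup_k\mathfrak m(u_n\wedge k)$. This is additive and positively homogeneous, so it extends linearly to sequences with $\mathfrak m(|u_n|)<\infty$. For $f_n\ge0$, monotone convergence gives $\int\mathfrak m(f_n)\,d\mu\le\sup_n\int f_n\,d\mu$.

**Lemma 5.** *Let $\Theta$ be analytic and $\ell_n:\Theta\to[0,1]$ upper semianalytic. If $\inf_n\int\ell_n\,d\pi=0$ for every $\pi$, then some medial mean satisfies $\mathfrak m(\ell_n(\theta))=0$ for every $\theta$.*

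*Proof.* The set $\{(\theta,y):0\le y_n\le\ell_n(\theta)\text{ for all }n\}$ is analytic. Apply Lemma 2 on it to the coordinates $y_n$, with $\Phi$ the family of functions $\mathfrak m(y_n)$. Condition (ii) holds with $\mathfrak m=\operatorname{LIM}_k\mathfrak m_k$. ∎

The next lemma follows Nutz's idea [18] of defining stochastic integrals pathwise through medial limits.

**Lemma 6.** *There is a σ-field $\mathcal R^*$ between $\mathcal R$ and its universal completion with the following properties.*

*(a) Medial means of uniformly bounded $\mathcal R^*$-measurable functions are $\mathcal R^*$-measurable.*

*(b) If $p$ is $\mathcal R^*$-measurable and integrable under every mixture, then for each $t$ there is a universally $\mathcal F_t$-measurable $w_t$ that equals $W_t(p)$ a.s. under every mixture.*

*Proof.* Let $\mathcal V$ be the smallest class of bounded functions that contains the simple predictable processes and is closed under medial means of uniformly bounded sequences. Its members are universally predictable.

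The class is closed under sums and products. To see this, apply minimality first with one argument fixed and simple, then with one argument fixed in $\mathcal V$. It is also closed under bounded pointwise limits. So it is the space of bounded measurable functions of a σ-field $\mathcal R^*$, and (a) holds.

Call a family $(X^P)_{P\in\mathcal M}$ *aggregated* if one universally $\mathcal F_t$-measurable function equals $X^P$ $P$-a.s. for every $P$. This property is preserved under limits in probability under each $P$: use $\tan(\operatorname{LIM}\arctan X_n)$.

We claim that $(f\bullet S^i)_t$ is aggregated for every $f\in\mathcal V$. This is clear for simple $f$. Suppose that $f=\mathfrak m(f_n)$ and that $I_n$ aggregates $(f_n\bullet S^i)_t$. Put $I^{(k)}=\mathfrak m\big((-k)\vee I_n\wedge k\big)$.

Given $P$, choose $P'\sim P$ under which $S$ is an $\mathcal H^2$-semimartingale [8, Chapter VII]. Then $c=\sup_nE^{P'}[I_n^2]<\infty$. For each event $A$, the map $B\mapsto E^{P'}[1_A(1_B\bullet S^i)_t]$ is a signed measure on $\mathcal R$, absolutely continuous with respect to $\mu^P$. Commuting $\mathfrak m$ with it gives
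$$E^{P'}[1_A(f\bullet S^i)_t]=\mathfrak m\big(E^{P'}[1_AI_n]\big).$$
The right side is within $c/k$ of $E^{P'}[1_AI^{(k)}]$, uniformly in $A$. So $I^{(k)}\to(f\bullet S^i)_t$ in $L^1(P')$, and the claim follows by minimality.

Truncation of $p$ and the product approximation in (F1) now give (b). ∎

A sequence of portfolios may diverge in directions that a given model does not see. We remove those directions by a dimension reduction in the spirit of Kabanov and Stricker [14].

**Lemma 7.** *Let $q^n$ be $\mathbb R^d$-valued and $\mathcal R^*$-measurable, and let $\mathfrak m$ be a medial mean. There is an $\mathcal R^*$-measurable $p$ such that, for all $z\in\bar\Omega$ and $a\in\mathbb R^d$,*
$$\mathfrak m(|q^n(z)\cdot a|)<\infty\quad\Longrightarrow\quad p(z)\cdot a=\mathfrak m(q^n(z)\cdot a).$$

*Proof.* We work pointwise. If $\mathfrak m(|q^n|)<\infty$, put $p=\mathfrak m(q^n)$. Otherwise let $u_n=q^n/|q^n|$, with $0/0=0$, and put
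$$\Gamma=\operatorname{LIM}_k\frac{\mathfrak m\big((|q^n|\wedge k)\,u_nu_n^\top\big)}{\mathfrak m(|q^n|\wedge k)}.$$
This matrix is positive semidefinite with trace one, and its range lies in the span of the $q^n$.

We have $(|q^n|\wedge k)(u_n\cdot a)^2\le|a|\,|q^n\cdot a|$, while the denominator tends to infinity. So $\mathfrak m(|q^n\cdot a|)<\infty$ implies $\Gamma a=0$.

Replace each $q^n$ by its orthogonal projection onto $\ker\Gamma$. This preserves $q^n\cdot a$ for all such $a$, and lowers the dimension of the span. After at most $d$ repetitions we are in the first case. Every step preserves $\mathcal R^*$-measurability. ∎

## 6. Limits of portfolios in one model

For $\varepsilon>0$, let $\mathcal A_\varepsilon(P)$ be the set of $p$ that are integrable under $P$ and satisfy $W(p)\ge\varepsilon$. If $\Delta X>-1$ and $X_0=0$, then
$$\log\mathcal E(X)=X-\tfrac12[X]^c-\sum\big(\Delta X-\log(1+\Delta X)\big).\tag{4}$$
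Consequently $\log(W_t(p)/W_s(p))$ is concave in $p$ for $s\le t$, and $\mathcal A_\varepsilon(P)$ is convex.

**Lemma 8.** *Let $X$ be a σ-martingale with $X_0=0$ and $\Delta X>-1$. If $E[1/\mathcal E(X)_\tau]\le1/\varepsilon$ for all stopping times $\tau$, then $E\big[[X]_1^{1/2}\big]\le1+4/\varepsilon$.*

*Proof.* By (F4), $X$ is a local martingale. By (4), $K=X-\log\mathcal E(X)$ is nondecreasing. Since $K\le X+1/\mathcal E(X)$, localization gives $E[K_1]\le1/\varepsilon$.

For $u>-1$ we have $u-\log(1+u)\ge\frac14(u^2\wedge|u|)$. Therefore
$$[X]_1^{1/2}\le\Big([X]^c_1+\sum_{|\Delta X|\le1}(\Delta X)^2\Big)^{1/2}+\sum_{\Delta X>1}\Delta X\le1+4K_1.\qquad∎$$

**Lemma 9.** *Let $P$ be viable, and write $\mu=\mu^P$.*

*(a) Suppose $p^n\in\mathcal A_\varepsilon(P)$ and $p^n\to p$ $\mu$-a.e. Then $p\in\mathcal A_\varepsilon(P)$. For each $s$, almost surely,*
$$\frac{W_t(p)}{W_s(p)}\ge\liminf_n\frac{W_t(p^n)}{W_s(p^n)}\qquad\text{for all }t\ge s.$$

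*(b) There are predictable $\mathbb R^d$-valued processes $a_1,a_2,\dots$ such that*
$$\sup_{p\in\mathcal A_\varepsilon(P)}\int|p\cdot a_j|\,d\mu<\infty\qquad\text{for each }j,$$
*and every predictable process orthogonal to all the $a_j$ is integrable with integral zero.*

*Proof.* (a) By stopping at the times $\rho_k$ of (F2), we may work under an equivalent σ-martingale measure. Modifying the integrands on a predictable null set, we may assume that $p^n\to p$ everywhere. Then $D_j=\{\sup_n|p^n|\le j\}$ increases to $\bar\Omega$.

Fix a stopping time $\tau\ge s$. Put $I=(s,\tau]$ and $f=\liminf_nW_1(1_Ip^n)$. Let $N=N_0\mathcal E(L)$ be a martingale of mean one, bounded above and away from zero, and put $N^j=N_0\mathcal E(1_{D_j}\bullet L)$. Factor
$$W(1_Ip^n)=W(1_{I\cap D_j}p^n)\,V^n,\qquad V^n=W(1_{I\setminus D_j}p^n).$$

The processes $N^j$ and $V^n$ move on disjoint predictable sets, so their covariation vanishes. Their product is thus a positive σ-martingale, and $E[N^j_1V^n_1]\le1$. The first factor above converges ucp to $W(1_{I\cap D_j}p)$. Fatou's lemma along a subsequence gives
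$$E\left[\frac{N^j_1\,f}{W_1(1_{I\cap D_j}p)}\right]\le1,\tag{5}$$
where $0/0=0$.

First take $s=0$ and $N=1$. Then $f\ge\varepsilon$, so (5) shows that $W(1_{D_j}p)>0$ and that Lemma 8 applies to $(1_{D_j}p)\bullet S$. By monotone convergence,
$$E\Big[\Big(\int_0^1p^\top d[S]\,p\Big)^{1/2}\Big]\le1+4/\varepsilon.$$
By (F4), $p$ is integrable. Also $p\cdot\Delta S>-1$, since this holds on each $D_j$.

Now let $j\to\infty$ in (5) for general $s$ and $N$. Fatou's lemma gives $E[N_1f/W_1(1_Ip)]\le1$. Since $N$ is arbitrary, $f\le W_1(1_Ip)$ a.s. The optional section theorem gives the inequality for all $t\ge s$ at once. Taking $s=0$ yields $W(p)\ge\varepsilon$.

(b) With $Q_k,\rho_k$ as in (F2), write $S^{\rho_k}=\phi_k\bullet M^k$ under $Q_k$, as in (F4). Let $A$ range over a countable algebra generating $\mathcal F_1$. The vector measure
$$B\mapsto E^{Q_k}[1_A(1_B\bullet M^k)_1]$$
on $\mathcal R$ has a density $b_{k,A}$ with respect to $\mu$. Let $(a_j)$ enumerate the processes $\phi_kb_{k,A}$.

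If $H$ is bounded and orthogonal to all of them, then $E^{Q_k}[1_A(H\bullet M^k)_1]=0$ for all $k$ and $A$. Hence $H\bullet S=0$. Truncation handles unbounded $H$.

For $p\in\mathcal A_\varepsilon(P)$ put $K=\operatorname{sign}(p\cdot b_{k,A})1_{\{|\phi_kp|\le l\}}$. Then
$$\int_{\{|\phi_kp|\le l\}}|p\cdot\phi_kb_{k,A}|\,d\mu=E^{Q_k}\big[1_A\big((Kp)\bullet S^{\rho_k}\big)_1\big].$$
By Davis' inequality and Lemma 8, the right side is bounded by a constant depending only on $\varepsilon$. Let $l\to\infty$. ∎

## 7. One strategy for all models

Fix the following data:

- a number $\varepsilon\in(0,\frac12]$, a mixture $P_*$ and a Borel function $h:\Omega\to[-\infty,\infty]$;
- upper semianalytic functions $g^s:\Omega\times[s,1]\to[-\infty,\infty]$, for $s\in\mathbb D$;
- weights $\gamma_s>0$ with sum one.

For a mixture $P\gg P_*$ and a càdlàg process $W\ge\varepsilon$, define the shortfall
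$$e_P(W)=\sum_{s\in\mathbb D}\gamma_s\,E^P\Big[1\wedge\sup_{t\ge s}\Big(g^s_t-\log\frac{W_t}{W_s}\Big)^+\Big]+E^{P_*}\big[1\wedge(h-\log W_1)^+\big].$$
It is continuous in $W$ for ucp convergence under $P$.

**Proposition 10.** *Assume (ML) and NA1($\mathcal P$). Suppose that for every mixture $P\gg P_*$,*
$$\inf\{e_P(W(p)):p\in\mathcal A_{2\varepsilon}(P)\}=0.\tag{6}$$
*Then there are a universally predictable $p$ and a strategy $H$ such that, for every mixture $P\gg P_*$,*
$$p\in\mathcal A_\varepsilon(P),\qquad e_P(W(p))=0,\qquad W(p)=1+H\bullet S.$$

Both (6) and the conclusion pass from $P$ to any mixture $P'$ with $P_*\ll P'\ll P$. It therefore suffices to check either on a family of mixtures that dominate all the others.

*Proof.* Let $\Theta$ be the set of probabilities on $\mathcal P$, which is analytic [1, Proposition 7.43]. For $\theta\in\Theta$ put $R_\theta=\frac12(P_*+P_\theta)$ and $\mu^\theta=\mu^{R_\theta}$. Let $(q^n)$ enumerate the $\mathbb Q^d$-valued simple functions over a countable algebra generating $\mathcal R$.

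**Step 1: countably many portfolios for each model.** Since $\mathcal R$ is countably generated, the densities $j^\theta_G=dJ_G^{R_\theta}/d\mu^\theta$ can be chosen jointly measurable in $(\theta,z)$. Put
$$\Sigma^\theta(z)=\mathbb R^d\setminus\bigcup\{G\in\mathcal G:j^\theta_G(z)=0\},$$
$$C^\theta(z)=\{r\in\mathbb R^d:1+r\cdot a\ge0\text{ for all }a\in\Sigma^\theta(z)\}.$$
Under $R_\theta$, all jumps of $S$ lie in $\Sigma^\theta$. Conversely, if $r$ is predictable and $r\cdot\Delta S\ge-1$ under $R_\theta$, then $r\in C^\theta$ $\mu^\theta$-a.e. Indeed, $j^\theta_G$ vanishes a.e. on the set $E_G$ built from $r$ as in Lemma 4.

A compact set misses $\Sigma^\theta(z)$ exactly when finitely many of the removed balls cover it. So $\Sigma$ is a measurable closed-valued map. By [22, Chapter 14], $C$ is measurable too, and so is the nearest-point projection $r^{\theta,i}(z)$ of $q^i(z)$ onto the closed convex set $C^\theta(z)$. Since $0\in C^\theta$, we have $|r^{\theta,i}|\le|q^i|$.

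Under $R_\theta$ define
$$W^{\theta,i}=\varepsilon+(1-\varepsilon)W(r^{\theta,i}),\qquad p^{\theta,i}=\big(1-\varepsilon/W^{\theta,i}_-\big)\,r^{\theta,i}.$$
Then $W^{\theta,i}=W(p^{\theta,i})$ and $p^{\theta,i}\in\mathcal A_\varepsilon(R_\theta)$. By Lemma 1(b), both processes have jointly Borel versions. Put
$$\ell_{n,i}(\theta)=\frac13\Big(\int1\wedge|q^n-p^{\theta,i}|\,d\mu^\theta+e_{R_\theta}(W^{\theta,i})\Big).$$
These functions are upper semianalytic, since suprema over $t$ and integrals against Borel kernels preserve that property [1, Propositions 7.47–7.48].

**Step 2: the losses are small on average.** Let $\pi$ be a probability on $\Theta$, and let $\delta>0$. The law $\hat P=\int R_\theta\,d\pi$ is a mixture dominating $P_*$. By (6) there is a wealth process $W\ge2\varepsilon$ with $e_{\hat P}(W)<\delta$.

Write $W=\varepsilon+(1-\varepsilon)W(r)$, where $r\cdot\Delta S>-1$. Replace $r$ by $r1_{\{|r|\le k\}}$ for large $k$, and change $W$ accordingly. Then $r$ is bounded and still $e_{\hat P}(W)<\delta$. Let $\tilde p$ be a bounded $\mathcal R$-measurable process that is $\hat P$-indistinguishable from $(1-\varepsilon/W_-)r$.

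By Lemma 1, the same relations between $r$, $W$ and $\tilde p$ hold under $\pi$-a.e. $R_\theta$. For these $\theta$ we have $r\in C^\theta$ $\mu^\theta$-a.e.

Choose uniformly bounded sequences $q^{i_l}\to r$ and $q^{n_l}\to\tilde p$, converging a.e. for $\int\mu^\theta d\pi$. For $\pi$-a.e. $\theta$, it follows that $r^{\theta,i_l}\to r$ boundedly and $\mu^\theta$-a.e. Hence $W^{\theta,i_l}\to W$ ucp, and $p^{\theta,i_l}\to\tilde p$ in $\mu^\theta$-measure. Dominated convergence gives
$$\lim_l\int\ell_{n_l,i_l}\,d\pi=\tfrac13\,e_{\hat P}(W)<\delta.$$

Lemma 5 therefore applies. Relabel the pairs $(n,i)$ by a single index $n$. We obtain simple processes $q^n$ independent of $\theta$, portfolios $p^{\theta,n}\in\mathcal A_\varepsilon(R_\theta)$, and one medial mean $\mathfrak m$ such that for **every** $\theta$,
$$\mathfrak m\Big(\int1\wedge|q^n-p^{\theta,n}|\,d\mu^\theta\Big)=0,\qquad\mathfrak m\big(e_{R_\theta}(W(p^{\theta,n}))\big)=0.\tag{7}$$
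Define $p$ from $(q^n)$ and $\mathfrak m$ by Lemma 7.

**Step 3: $p$ works in every model.** By Theorem A, it suffices to consider $\theta$ for which $P=R_\theta$ is viable. Write $\mu=\mu^\theta$ and $p^n=p^{\theta,n}$.

Let $\Pi(z)$ be the orthogonal projection onto the span of the $a_j(z)$ from Lemma 9(b). It is predictable, and applying it to an integrand affects neither integrability nor the integral.

Lemma 9(b) gives $\mathfrak m(|\Pi p^n|)<\infty$ $\mu$-a.e., and (7) gives $\mathfrak m(|q^n-p^n|)=0$ $\mu$-a.e. By Lemma 7,
$$\Pi p=\mathfrak m(\Pi p^n)\qquad\mu\text{-a.e.}$$

We now approximate this mean by finite averages. Let $\mathfrak m^N$ be the medial mean obtained by applying $\mathfrak m$ successively in the indices $n_1,\dots,n_N$. Put $\bar p=\frac1N\sum_{i\le N}\Pi p^{n_i}$.

Split $\Pi p^n$ into its radial truncation at level $k$ and a remainder of norm $(|\Pi p^n|-k)^+$. The average of the truncated terms has $\mathfrak m^N$-variance at most $k^2/N$, because the cross terms vanish. Therefore, $\mu$-a.e.,
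$$\mathfrak m^N\big(1\wedge|\bar p-\Pi p|\big)\le\frac k{\sqrt N}+2\,\mathfrak m\big((|\Pi p^n|-k)^+\big).$$
The last term tends to zero as $k\to\infty$, so the left side tends to zero as $N\to\infty$. Integrating and using (7), we get
$$\mathfrak m^N\Big(\int1\wedge|\bar p-\Pi p|\,d\mu+\sum_{i\le N}e_P(W(p^{n_i}))\Big)\longrightarrow0.$$

For each $j$, choose $N$ and $n_1,\dots,n_N$ that make the expression in parentheses less than $2^{-j}$. Call the resulting average $\bar p^j$. Then $\bar p^j\to\Pi p$ $\mu$-a.e.

By concavity in (4), each logarithmic increment of $W(\bar p^j)$ is at least the minimum of those of the $W(p^{n_i})$. Thus $\bar p^j\in\mathcal A_\varepsilon(P)$ and $e_P(W(\bar p^j))<2^{-j}$. These bounds are summable, so the random shortfalls in the definition of $e_P$ tend to zero almost surely. Lemma 9(a) now gives $p\in\mathcal A_\varepsilon(P)$ and $e_P(W(p))=0$.

**Step 4: the strategy.** The process $p$ is $\mathcal R^*$-measurable and integrable under every mixture. Take $(w_t)$ from Lemma 6(b) and put $H=w^-p$. Under each mixture, $H=W_-(p)\,p$, so $W(p)=1+H\bullet S$. ∎

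## 8. Proofs of Theorems B, C and D

In each use of Proposition 10, unspecified values of $g^s$ and $h$ are $-\infty$. If $P_*$ is unspecified, it is arbitrary.

### Proof of Theorem B

Suppose $P\ll Q\in\mathcal Q$, and let $H^n$ be as in the definition of NFLVR($\mathcal P$). By Lemma 1 and (F4), $E^Q[(H^n\bullet S)_1]\le0$. Hence $(H^n\bullet S)_1\to0$ in $L^1(Q)$, and so in $P$-probability.

Conversely, assume NFLVR($\mathcal P$). For mixtures $R\ll P$ and integers $j,c\ge1$, let $\mathcal K_{j,c}(R,P)$ be the closure in $L^0(R)$ of the variables that are $R$-a.s. at most $(H\bullet S)_1$ for some $P$-integrable $H$ with
$$H\bullet S\ge-c,\qquad(H\bullet S)_1\ge-1/j\qquad P\text{-a.s.}$$

These closed sets decrease when $P$ is replaced by a dominating mixture. Since $L^0(R)$ is separable and metrizable, their intersection over all $P\gg R$ equals a countable subintersection. Mixing the countably many laws involved gives a mixture $R^+\gg R$ such that
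$$\mathcal K_{j,c}(R,R^+)\subset\mathcal K_{j,c}(R,P)\qquad\text{for all }j,c\text{ and all mixtures }P\gg R.$$

Given a mixture $P_0$, put $P_{n+1}=P_n^+$ and $\bar P=\sum_{n\ge0}2^{-n-1}P_n$. By (F2), it suffices to show that $\bar P$ satisfies NFLVR.

If it does not, there are a bounded Borel $f\ge0$ with $\bar P(f>0)>0$, integers $c_j\ge1$, and integrands $H^j$ such that $H^j\bullet S\ge-c_j$ and $(H^j\bullet S)_1\ge f-1/j$ under $\bar P$. Choose $n$ with $P_n(f>0)>0$. Since $\bar P\gg P_n^+$, we have $f-1/j\in\mathcal K_{j,c_j}(P_n,P)$ for every mixture $P\gg P_n$.

Using wealth processes $1+H\bullet S/(2c_j)$, we see that (6) holds with
$$P_*=P_n,\quad\varepsilon=\tfrac14,\quad g^0_1=\log\Big(1-\frac1{2jc_j}\Big),\quad h=\log\Big(1+\frac{f-1/j}{2c_j}\Big).$$
After rescaling, Proposition 10 gives admissible strategies whose terminal gains are at least $-1/j$ q.s. and at least $f-1/j$ $P_n$-a.s. By NFLVR($\mathcal P$) and Lemma 1, these gains tend to zero in $P_n$-probability. This contradicts $P_n(f>0)>0$. ∎

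### Proof of Theorem C

We first recall the single-model result for irregular payoffs. The argument is that of [6, Sections 3, 4 and 6], with (F3) replacing the decomposition for locally bounded prices.

**Lemma 11.** *Suppose $P$ has an equivalent σ-martingale measure, and let $\eta$ be bounded and optional. If $E^Q[\eta_\tau]\le x$ for all such measures $Q$ and all stopping times $\tau$, then $x+H\bullet S\ge\eta$ for some $P$-integrable $H$.*

*Proof.* These measures are stable under pasting at stopping times and on events observed at those times. Hence
$$V(\sigma)=\operatorname*{ess\,sup}_{Q,\ \tau\ge\sigma}E^Q[\eta_\tau\mid\mathcal F_\sigma]$$
is the supremum of an upward directed family, and is a bounded supermartingale system under every $Q$. Also $E^Q[V(0)]\le x$ for every $Q$. Reweighting $Q$ by positive densities measurable at time $0$ gives $V(0)\le x$.

By [7], the system is aggregated by a strong optional supermartingale $V\ge\eta$. By the Mertens decomposition [8, Appendix I], the process
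$$\hat V_t=V_t+\sum_{s<t}(V_s-V_{s+})\ge V_t$$
is a càdlàg supermartingale under every $Q$. Apply (F3) to $\hat V$. ∎

By Lemma 1, a quasi-sure superhedge is a superhedge under every mixture. With (F4), this proves "$\ge$" in (1), (2) and (3). The maximum in (1) exists because $v_P$ increases under domination and $\mathcal M$ is countably convex.

For the converse, let $x<\infty$ be the right side of the formula in question. Take
$$g^0_t=\log\frac{1+\xi_t}{1+x},\qquad2\varepsilon=\frac1{2+x}.$$
If (6) holds, Proposition 10 gives a strategy $H$ with $x+(1+x)H\bullet S\ge\xi$ q.s. This proves both the formula and attainment. It remains to verify (6).

*Formula (1).* Fix a mixture $P\gg P_*$ and $\delta\in(0,1]$. There is a wealth process $X\ge\xi$ under $P$ with $X_0=x+\delta$. Then $W=(1+X)/(1+x+\delta)$ satisfies $W\ge2\varepsilon$ and $e_P(W)\le\delta$.

*Formula (2).* By Theorem A we may take $P$ viable. With $\rho_k$ as in (F2), apply Lemma 11 to the market $S^{\rho_k}$ and the payoff $(\xi\wedge k)1_{[0,\rho_k]}$. Its hypothesis holds because each pair $(Q,\tau\wedge\rho_k)$ occurs in (2).

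We obtain wealth processes $X^k\ge0$ with $X^k_0=x$ and $X^k\ge\xi\wedge k$ on $[0,\rho_k]$. For $k\ge l$, the maximal inequality gives
$$Q_l\Big(\sup_{t\le\rho_l}\xi_t>k\Big)\le x/k.$$
Thus $\sup_t\xi_t<\infty$ a.s., and $P(X^k_t\ge\xi_t\text{ for all }t)\to1$. Hence $e_P\big((1+X^k)/(1+x)\big)\to0$.

*Formula (3).* By Theorem B we may take $P$ equivalent to a member of $\mathcal Q$. Repeat the preceding argument with $\rho_k=1$. ∎

### Proof of Theorem D

Put $U=1+Y_0+Y$, so that $U/U_0\ge\frac12$. Take $g^s_t=\log(U_t/U_s)$ and $\varepsilon=\frac14$.

By Theorem B, it suffices to check (6) when $P$ is equivalent to a member of $\mathcal Q$. Then (F3) gives $Y=Y_0+H'\bullet S-K$ with $K$ nondecreasing. For $p'=H'/U_-$ we have
$$U/U_0=\mathcal E\big(p'\bullet S-U_-^{-1}\bullet K\big).$$
By (4), $W(p')/U$ is nondecreasing. Hence $W(p')\ge\frac12$ and $e_P(W(p'))=0$.

Proposition 10 and right-continuity give one $p$ such that $D=U/W(p)$ is nonincreasing under every mixture. Integration by parts gives
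$$dY=U_-\,p\,dS+W(p)\,dD.$$
So $H=U_-p$ is the required strategy. ∎

## 9. Proof of Theorem E

The example is built on Blackwell's theorem [3] that no Borel function identifies limits in probability.

Let $\Omega=\{0,1\}^{\mathbb N}\times\{0,1\}\times\{-1,1\}$, with points $(y,b,\eta)$. The sequence $y$ is revealed at time $1/2$, and $(b,\eta)$ at time $1$. Put $S_t=\eta1_{\{t=1\}}$.

Let $\mathcal P$ consist of the laws under which $\eta$ is a fair sign independent of $(y,b)$, and $y_n\to b$ in probability. This is a Borel family of martingale measures, closed under mixtures. Consider the claim
$$f=1_{\{\eta=2b-1\}}=\tfrac12+(b-\tfrac12)\eta.$$
Under each $P\in\mathcal P$, the bit $b$ is a.s. a function of $y$. So $f$ is replicable at price $1/2$ in every model.

Suppose $x<1$ and $x+H(y)\eta\ge f$ q.s., where $H$ has the Baire property. Then $H>0$ q.s. on $\{b=1\}$, and $H<0$ q.s. on $\{b=0\}$.

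One of the sets $\{H>0\}$ and $\{H\le0\}$ is comeager in a cylinder $[w]$. Call it $E$, and put $b_0=0$ in the first case and $b_0=1$ in the second. Choose decreasing dense open subsets $O_j$ of $[w]$ with $\bigcap_jO_j\subset E$.

Recursively choose consecutive finite blocks $I_j$ of indices after $w$, and words $u_j$ on $I_j$, such that every $y\in[w]$ agreeing with $u_j$ on $I_j$ lies in $O_j$. This is possible because only finitely many prefixes precede $I_j$.

Let $b=b_0$, and let $y$ begin with $w$. Independently for each $j$, let $y$ equal $u_j$ on $I_j$ with probability $1/j$, and let it be constantly $b_0$ there otherwise. With an independent fair sign $\eta$, this defines a law in $\mathcal P$. By the Borel–Cantelli lemma, $y\in E$ almost surely. This contradicts the sign of $H$ on $\{b=b_0\}$. ∎

Under (ML), the optimal hedge in this example is $H(y)=\operatorname{LIM}y_n-\frac12$.

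## References

1. D. Bertsekas, S. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.
2. S. Biagini, B. Bouchard, C. Kardaras, M. Nutz, Robust fundamental theorem for continuous processes, *Math. Finance* 27 (2017). arXiv:1410.4962.
3. D. Blackwell, There are no Borel SPLIFs, *Ann. Probab.* 8 (1980), 1189–1190.
4. B. Bouchard, M. Nutz, Arbitrage and duality in nondominated discrete-time models, *Ann. Appl. Probab.* 25 (2015).
5. B. Bouchard, X. Tan, A quasi-sure optional decomposition and super-hedging result on the Skorokhod space, *Finance Stoch.* 25 (2021). arXiv:2004.11105.
6. S. Bouhadou, I. Fakhouri, Y. Ouknine, Minimal reflected BSDEs and superhedging of irregular American claims, arXiv:2611.05116.
7. C. Dellacherie, E. Lenglart, Sur des problèmes de régularisation, de recollement et d'interpolation en théorie des processus, *Sém. Probab. XVI* (1982).
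8. C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.
9. F. Delbaen, W. Schachermayer, The fundamental theorem of asset pricing for unbounded stochastic processes, *Math. Ann.* 312 (1998). Reprinted in [11].
10. F. Delbaen, W. Schachermayer, A compactness principle for bounded sequences of martingales with applications, *Progr. Probab.* 45 (1999). Reprinted in [11].
11. F. Delbaen, W. Schachermayer, *The Mathematics of Arbitrage*, Springer, 2006.
12. H. Föllmer, Yu. Kabanov, Optional decomposition and Lagrange multipliers, *Finance Stoch.* 2 (1998).
13. I. Guo, J. Obłój, Robust pricing and hedging of American options in continuous time, arXiv:2510.05463.
14. Yu. Kabanov, C. Stricker, A teachers' note on no-arbitrage criteria, *Sém. Probab. XXXV* (2001).
15. D. Kramkov, Optional decomposition of supermartingales and hedging contingent claims in incomplete security markets, *Probab. Theory Related Fields* 105 (1996).
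16. P. Larson, The filter dichotomy and medial limits, *J. Math. Log.* 9 (2009).
17. P.-A. Meyer, Limites médiales, d'après Mokobodzki, *Sém. Probab. VII* (1973).
18. M. Nutz, Pathwise construction of stochastic integrals, *Electron. Commun. Probab.* 17 (2012).
19. M. Nutz, Superreplication under model uncertainty in discrete time, *Finance Stoch.* 18 (2014). arXiv:1301.3227.
20. M. Nutz, Robust superhedging with jumps and diffusion, *Stochastic Process. Appl.* 125 (2015). arXiv:1407.1674.
21. A. Neufeld, M. Nutz, Measurability of semimartingale characteristics with respect to the probability law, *Stochastic Process. Appl.* 124 (2014). arXiv:1312.1624.
22. R. T. Rockafellar, R. J.-B. Wets, *Variational Analysis*, Springer, 1998.
23. M. Rodrigues, Robust hedging of American options via aggregated Snell envelopes, arXiv:2506.14553.
24. K. Takaoka, M. Schweizer, A note on the condition of no unbounded profit with bounded risk, *Finance Stoch.* 18 (2014).
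25. M. Talagrand, Separation of orthogonal sets of measures (results of G. Mokobodzki), *9th Winter School on Abstract Analysis*, Prague, 1981, 173–175.
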